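# Orthogonal sheaves on singular curves and theta functions

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $C$ be a complex projective curve of genus $g$, and $r$ an integer $\ge 3$. Suppose first that $C$ is smooth. A general vector bundle $E$ of rank $r$ with trivial determinant has a theta divisor
$$\Theta_E=\{L\in J^{g-1}\ |\ H^0(C,E\otimes L)\ne0\}\ \in\ |r\Theta| ,$$
and $E\mapsto\Theta_E$ is the map given by the complete linear system of the determinant bundle [BNR]. Beauville [B] proved that this remains true on the moduli space of $SO_r$-bundles, whose two components correspond to even and odd theta functions. His proof compares dimensions by means of the Verlinde formula, and he asked for a direct argument.

This paper gives such an argument, and uses it to extend the theorem to singular curves. The related results of Pauly and Ramanan [PR], Mukhopadhyay and Zelaci [MZ], and Mukhopadhyay and Wentworth [MW] concern theta functions on smooth curves. On a singular curve the statement is false if one keeps only bundles (4.3), so we add their torsion-free limits. For nodal curves such orthogonal sheaves were studied by Faltings [F] and Abe [Ab]. For worse singularities we know of no substitute for the Verlinde formula.

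Let $\overline{\mathcal M}{}^{\,\pm}_{SO_r}$ be the closure, in the stack of oriented orthogonal sheaves, of the $SO_r$-bundles with even, resp. odd, Stiefel–Whitney class. Let $\mathcal L$ be the determinant bundle, and $\bar J^{g-1}$ the compactified Jacobian of degree $g-1$.

**Theorem.–** *Let $C$ be a connected projective curve of arithmetic genus $g\ge1$, which is either nodal, or integral with arbitrary planar singularities. For every $r\ge3$ the map $\theta:E\mapsto\Theta_E$ induces isomorphisms*
$$\bigl(H^0(\bar J^{g-1},\mathcal O(r\Theta))^{\pm}\bigr)^*\ \xrightarrow{\ \sim\ }\ H^0(\overline{\mathcal M}{}^{\,\pm}_{SO_r},\mathcal L).$$
*Thus the complete linear system $|\mathcal L|$ on $\overline{\mathcal M}{}^{\,\pm}_{SO_r}$ defines the theta map to $|r\Theta|^\pm$, and the two spaces of sections have total dimension $r^g$.*

For $C$ smooth of genus $\ge2$ this is the theorem of [B], since the unstable bundles have codimension $\ge2$. The new cases include all stable curves and all integral curves on smooth surfaces.

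In §2 we show that an orthogonal theta function is automatically invariant under the gauge algebra of $SL_r$. The reason is that its values on Hecke transforms form a regular differential, to which the residue theorem applies. In §3 we describe the relations between products of theta functions on a compactified Jacobian. This requires a vanishing theorem for Arinkin's Poincaré sheaf, which is classical when $C$ is smooth. We conclude in §4. For integral curves, in particular smooth ones, neither the Verlinde formula nor [BNR] is used.

## 1. The moduli stack $\overline{\mathcal M}_{SO_r}$

(1.1) We fix a curve $C$ as in the Theorem, with smooth locus $C^\circ$ and dualizing sheaf $\omega$. Since $C$ is Gorenstein, $F\mapsto F^\vee=\mathcal Hom(F,\mathcal O_C)$ is an involution on flat families of torsion-free sheaves, compatible with base change.

For a flat family $E$ of sheaves we put $\mathcal D(E)=\det R\Gamma(C,E)^{-1}$. When $\chi(E)=0$ this line bundle has a canonical section $\vartheta(E)$, which vanishes exactly where $H^0(C,E)\neq0$. We write $\mathcal M_G$ for the smooth stack of $G$-bundles on $C$.

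(1.2) An *oriented orthogonal sheaf* is a torsion-free sheaf $E$, of rank $r$ on each component, with a symmetric isomorphism $q:E\to E^\vee$ and a trivialization of $\det E$ over $C^\circ$ of square $1$. Their stack contains $\mathcal M_{SO_r}$ as an open substack.

For $E\in\mathcal M_{SO_r}$, let $w_2(E)\in\mathbf Z/2$ be the sum of the Stiefel–Whitney classes of $E$ on the components of the normalization. This splits $\mathcal M_{SO_r}$ into two parts $\mathcal M^\pm_{SO_r}$. We denote by $\overline{\mathcal M}{}^{\,\pm}_{SO_r}$ their closures, with the reduced structure, and by $\overline{\mathcal M}_{SO_r}$ the disjoint union of these. On $\overline{\mathcal M}_{SO_r}$ and on $\mathcal M_{SL_r}$ we put $\mathcal L=\mathcal D(E)$.

A line bundle $L$ on $C$ is given by a divisor supported in $C^\circ$. The trivialization of $\det E$ over $C^\circ$ therefore yields an isomorphism $\mathcal D(E\otimes L)\cong\mathcal L$ on both stacks. If $\chi(L)=0$, it turns $\vartheta(E\otimes L)$ into a section $\vartheta_L$ of $\mathcal L$.

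(1.3) Let $P\subset C^\circ$ be a finite set meeting every component, and $U=C\smallsetminus P=\operatorname{Spec}A$. For $G=SL_r$ or $SO_r$, the $G$-bundles trivialized over $U$ are parametrized by $\mathrm{Gr}_G$, the product of the affine Grassmannians at the points of $P$. This ind-scheme is reduced. Each factor is connected for $SL_r$, and has two components for $SO_r$ [BLS].

A principal bundle under a semi-simple group on any complex affine curve is trivial [BF], so $\mathrm{Gr}_G\to\mathcal M_G$ is surjective. For $SL_r$, families lift to $\mathrm{Gr}_{SL_r}$ locally on the base. In particular every function on $\mathcal M_{SL_r}$ is constant.

(1.4) If $C$ is integral, $\bar J^{g-1}$ parametrizes the torsion-free sheaves of rank one with $\chi=0$. If $C$ is nodal, it is the moduli space of those which are semi-stable, that is, have no subsheaf with $\chi>0$. In both cases it is reduced, connected and projective, the line bundles are dense in it, and $\vartheta$ defines a Cartier divisor $\Theta$. We have
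$$\dim H^0(\bar J^{g-1},\mathcal O(r\Theta))=r^g .$$
For nodal curves this is due to Alexeev [Al1, Al2]. For integral curves it will follow from Proposition 3.4.

Let $E\in\mathcal M_{SL_r}$. By (1.3), $E$ is obtained from $\mathcal O_C^r$ by modifications of index $0$ at the points of $P$. Hence the line bundle $F\mapsto\mathcal D(E\otimes F)$ is isomorphic to $\mathcal O(r\Theta)$. By the see-saw principle $\vartheta(E\otimes F)$ is a section of $\mathcal L\boxtimes\mathcal O(r\Theta)$ on $\mathcal M_{SL_r}\times\bar J^{g-1}$. It defines the theta map $\theta$, and a linear map
$$\theta^*:H^0(\bar J^{g-1},\mathcal O(r\Theta))^*\longrightarrow H^0(\mathcal M_{SL_r},\mathcal L).$$

Up to a scalar, $\theta^*$ sends evaluation at a line bundle $L$ to $\vartheta_L$. If $L$ is not semi-stable, then $\vartheta_L=0$. So the image of $\theta^*$ is the span of all the $\vartheta_L$. By (1.2), the restrictions of its elements to $\mathcal M_{SO_r}$ extend to $\overline{\mathcal M}_{SO_r}$.

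(1.5) *Hecke transforms* (cf. [Ab], [MW]). Let $E$ be an $SO_r$-bundle, $x\in C^\circ$, and $\ell\subset E_x$ an isotropic line. Let $E_-\subset E$ consist of the sections whose value at $x$ is orthogonal to $\ell$, and put $W=E_-^\vee/E_-$.

Choose a local coordinate $t$ vanishing at $x$, and isotropic local sections $w,w'$ with $q(w,w')=1$ and $w(x)\in\ell$. Then $W$ has the basis $(w',t^{-1}w)$. The lines of $W$ correspond to $SL_r$-bundles between $E_-$ and $E_-^\vee$, and on this pencil $\mathcal L=\mathcal D(E_-)\otimes\mathcal O_{\mathbf P(W)}(1)$.

Duality exchanges the lines spanned by $w'+u\,t^{-1}w$ and $w'-u\,t^{-1}w$. Its fixed points are $E$, for $u=0$, and another $SO_r$-bundle $E^\ell$, for $u=\infty$. We have $w_2(E^\ell)\neq w_2(E)$. Since $E/E_-=\ell^{-1}$ and $E^\ell/E_-=\ell\otimes\omega_x^{-1}$, there is a canonical isomorphism
$$\mathcal L_{E^\ell}\cong\mathcal L_E\otimes\ell^{-2}\otimes\omega_x .$$

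The involution $\iota:F\mapsto F^\vee\otimes\omega$ of $\bar J^{g-1}$ preserves $\Theta$. We lift it to $\mathcal O(r\Theta)$ so as to fix $\vartheta^r$, and denote its eigenspaces by the exponents $\pm$.

**Lemma 1.6.–** *For $E\in\mathcal M^\pm_{SO_r}$, the section $F\mapsto\vartheta(E\otimes F)$ lies in $H^0(\bar J^{g-1},\mathcal O(r\Theta))^\pm$.*

*Proof*: Let $\tau$ be the involution $E\mapsto E^\vee$ of $\mathrm{Gr}_{SL_r}$. Lift it to $\mathcal L$ so that it acts trivially on the fibre at the base point. By Serre duality $\vartheta(E\otimes F)$ is an eigenvector of $\tau\times\iota$, and restriction to the base point shows that it is invariant.

At $E\in\mathrm{Gr}_{SO_r}$, the involution $\tau$ acts on $\mathcal L_E$ by a locally constant sign. This sign changes under a Hecke transform at a point of $P$, because $\mathcal L$ has degree one on the pencil (1.5). Hence it equals $(-1)^{w_2(E)}$. ∎

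The Theorem is therefore equivalent to the following statement.

**Proposition 1.7.–** *The map $H^0(\bar J^{g-1},\mathcal O(r\Theta))^*\to H^0(\overline{\mathcal M}_{SO_r},\mathcal L)$ induced by $\theta^*$ is bijective.*

## 2. From $SO_r$ to $SL_r$

**Lemma 2.1.–** *For every affine variety $Y$, the restriction map*
$$H^0(Y\times\mathrm{Gr}_{SL_r},\mathcal L)\to H^0(Y\times\mathrm{Gr}_{SO_r},\mathcal L)$$
*is bijective. In particular $H^0(\mathcal M_{SL_r},\mathcal L)\to H^0(\mathcal M_{SO_r},\mathcal L)$ is injective.*

*Proof*: Suppose first that $Y$ and $P$ are points. By the Borel–Weil theorem of Kumar and Mathieu [Ku], $H^0(\mathrm{Gr}_{SL_r},\mathcal L)$ is the dual of the basic representation $\mathcal H$ of $\widehat{\mathfrak{sl}}_r$. Likewise, the spaces of sections on the two components of $\mathrm{Gr}_{SO_r}$ are the duals of irreducible $\widehat{\mathfrak{so}}_r$-modules $\mathcal H_+$ and $\mathcal H_-$.

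The transposed restriction maps $\mathcal H_\pm\to\mathcal H$ are equivariant and nonzero. They land in the two different eigenspaces of $\tau$. The branching rule for the conformal embedding $\mathfrak{so}_r\subset\mathfrak{sl}_r$ says that $\mathcal H$ is the sum of two irreducible $\widehat{\mathfrak{so}}_r$-modules ([KW]; see also [MZ]). Hence $\mathcal H=\mathcal H_+\oplus\mathcal H_-$.

In general both spaces are thus identified with $\operatorname{Hom}(\mathcal H^{\otimes P},\mathcal O(Y))$. The last assertion follows from (1.3). ∎

The ind-group $SL_r(A)$ acts on $\mathrm{Gr}_{SL_r}$ by changing the trivialization. This action lifts to $\mathcal L$, which comes from $\mathcal M_{SL_r}$.

**Proposition 2.2.–** *Let $\sigma\in H^0(\overline{\mathcal M}_{SO_r},\mathcal L)$, and let $\tilde\sigma$ be the section on $\mathrm{Gr}_{SL_r}$ which agrees with $\sigma$ on $\mathrm{Gr}_{SO_r}$. Then $\tilde\sigma$ is annihilated by $\mathfrak{sl}_r(A)$.*

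*Proof*: Let $\xi\in\mathfrak{sl}_r(A)$. By Lemma 2.1 it suffices to show that $\xi\tilde\sigma$ vanishes at each point $E$ of $\mathrm{Gr}_{SO_r}$. This is clear for $\xi\in\mathfrak{so}_r(A)$.

Write $v\otimes v$ for the endomorphism $q(v,\cdot)\,v$. These endomorphisms, for $v\in\mathbf C^r$ isotropic, span the traceless symmetric matrices. So we may assume $\xi=a\,v\otimes v$, with $a\in A$ and $v\ne0$ isotropic. We fix a generator of $\mathcal L_E$.

Let $w$ be a nowhere vanishing isotropic section of $E$ on an open subset of $C^\circ$. By (1.5), the formula
$$\eta_w(x)=\sigma(E^{\mathbf Cw(x)})\otimes w(x)^2$$
defines a regular $1$-form on that subset. In particular we have a form $\eta_v$ on $U\cap C^\circ$. We will prove:

a) $\eta_v$ extends to a section of $\omega$ over $U$;

b) $(\xi\tilde\sigma)(E)=\pm\sum_{p\in P}\operatorname{Res}_p(a\,\eta_v)$.

The Proposition then follows from the residue theorem for $\omega$.

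*Proof of* a). Choose an isotropic $v'\in\mathbf C^r$ with $q(v,v')=1$. For $x\in U$, possibly singular, let $I_x$ be its ideal sheaf. Let $E^x$ be the sheaf equal to $E$ away from $x$, and equal over $U$ to
$$I_x^\vee v\ \oplus\ I_x\,v'\ \oplus\ (\mathcal O_U\otimes\langle v,v'\rangle^\perp).$$
The $E^x$ form a flat family of oriented orthogonal sheaves. For $x$ smooth, $E^x$ is the Hecke transform of $E$ along $\mathbf Cv\subset E_x$. We thus get a morphism $U\to\overline{\mathcal M}_{SO_r}$.

Let $\Delta\subset U\times U$ be the diagonal. By relative duality, $I_\Delta^\vee/\mathcal O=\mathcal Ext^1(\mathcal O_\Delta,\mathcal O)$ is the line bundle $\omega^{-1}$ on $\Delta$. So the pull-back of $\mathcal L$ to $U$ is $\omega_{|U}$, by an isomorphism extending that of (1.5). The pull-back of $\sigma$ is the required extension.

*Proof of* b). Near $p\in P$, with local coordinate $t$, write $v=t^nw$, where $w$ is a nowhere vanishing section of $E$. With $\phi_p=t^{2n}a$ we have
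$$\xi=\phi_p\,w\otimes w,\qquad a\,\eta_v=\phi_p\,\eta_w .$$
Choose $m$ large, and put $V=\bigoplus_p t^{-m}\mathcal O_p/\mathcal O_p$. For $\psi\in V$, let $E_\psi\in\mathrm{Gr}_{SL_r}$ be obtained by applying $1+\psi_p\,w\otimes w$ to the lattice of $E$ at each $p$.

The pull-back of $\mathcal L$ to the affine space $V$ has a unique trivialization extending the chosen one at $0$. It turns $\tilde\sigma$ into a polynomial $f$. Along $u\mapsto u\phi$ it agrees with the trivialization given by the action of $\exp(u\xi)$, since units on $\mathbf A^1$ are constant. Hence $(\xi\tilde\sigma)(E)=\pm df_0(\phi)$, and it suffices to prove
$$df_0(\psi)=\sum_p\operatorname{Res}_p(\psi_p\,\eta_w).$$

By linearity we may treat one point $p$ at a time. We extend scalars to $R=\mathbf C[z]/(z^m)$ and take
$$\psi=\frac1{t-z}=\sum_{j<m}z^jt^{-j-1}.$$
Writing $\eta_w=h(t)\,dt$, we must show that $df_0(\psi)=h(z)$.

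Apply the construction (1.5) over $R$, at the $R$-point $t=z$. The member of the pencil spanned by $w'+u\,(t-z)^{-1}w$ is $E_{u\psi}$. On the pencil $\tilde\sigma$ is a linear form, and it agrees with $\sigma$ at $u=0$ and $u=\infty$. Its value on $w'+u\,(t-z)^{-1}w$ is therefore $\sigma(E)+u\,h(z)$.

This computation uses a second trivialization of $\mathcal L$ over $\mathbf A^1_R$. The two trivializations agree at $u=0$. Both are invariant under the group $\mathbf G_m$ which scales $w$ and $w'$ inversely, and this group acts on $u$ with nonzero weight. So they coincide, and $f(u\psi)=\sigma(E)+u\,h(z)$. ∎

Formula b) is a geometric form of the expression of a root current as a vertex operator [FK].

**Corollary 2.3.–** *Assume that $C$ is integral. Then $\sigma_{|\mathcal M_{SO_r}}$ is the restriction of a unique section $\hat\sigma\in H^0(\mathcal M_{SL_r},\mathcal L)$.*

*Proof*: Since $\mathcal M_{SL_r}$ is smooth, it suffices by (1.3) to show that $\tilde\sigma$ is fixed by every element $\gamma$ of $SL_r(A)$. By Proposition 2.2, $\gamma\tilde\sigma$ is constant when $\gamma$ moves in a smooth connected algebraic family. In particular the elementary matrices fix $\tilde\sigma$. As $\dim A=1$, these matrices and $SL_2(A)$ generate $SL_r(A)$ [Ba].

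Consider $\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(A)$; we may assume $a\neq0$. Choose a finite-dimensional subspace $A_0\subset A$ which contains $1,b,c$ and maps onto $A/(a)$. The pairs $(b',c')\in A_0^2$ with $b'c'\equiv-1 \pmod a$ form an affine bundle over $(A/(a))^*$, hence a smooth connected variety. Taking $d'=(1+b'c')/a$, we get a family joining our matrix to $\begin{pmatrix}a&1\\-1&0\end{pmatrix}$, which is a product of elementary matrices. ∎

For $C$ integral we denote by $\bar J$ the compactified Jacobian of degree $0$, and by $J\subset\bar J$ the group of line bundles.

**Lemma 2.4.–** *Assume that $C$ is integral, and let $M,L_3,\dots,L_r\in J$ have trivial product. For $N\in\bar J$ put*
$$E_N=N\oplus(N^\vee\otimes M)\oplus L_3\oplus\dots\oplus L_r .$$
*The section $N\mapsto\hat\sigma(E_N)$ of $\mathcal D(E_N)$ extends from $J$ to $\bar J$.*

*Proof*: Represent $M,L_3,\dots,L_r$ by divisors on $C^\circ$ with sum zero, and choose $P$ containing their supports. Over a small affine open subset $Y$ of $\bar J$, trivialize the universal sheaf along the formal neighbourhood of $P\times Y$.

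Modifying the orthogonal sheaves $N\oplus N^\vee\oplus\mathcal O_C^{r-2}$ along $P$ gives a family of sheaves over $Y\times\mathrm{Gr}_{SL_r}$. Its determinant bundle is $\mathcal O_Y\boxtimes\mathcal L$. Its restriction to $Y\times\mathrm{Gr}_{SO_r}$ defines a morphism to $\overline{\mathcal M}_{SO_r}$.

By Lemma 2.1 the pull-back of $\sigma$ extends to $Y\times\mathrm{Gr}_{SL_r}$, and over $Y\cap J$ the extension is the pull-back of $\hat\sigma$. The family $(E_N)$ is the restriction of our family to $Y\times\{y\}$, for a suitable $y\in\mathrm{Gr}_{SL_r}$. ∎

## 3. Theta functions on the compactified Jacobian

In this section $C$ is integral, with planar singularities.

(3.1) Fix $p\in C^\circ$, and identify $\bar J$ with $\bar J^{g-1}$ by means of $\kappa=\mathcal O_C((g-1)p)$. Put $T=\mathcal O(\Theta)$, so that $T_F=\mathcal D(F\otimes\kappa)$, and trivialize the line $T_{\mathcal O}$. Let $\nu$ be the involution $F\mapsto F^\vee$. We use the following facts, for which we refer to [A1, A2].

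- The variety $\bar J$ is integral and Gorenstein, of dimension $g$, with trivial dualizing sheaf.
- The line bundle with fibres $T_{L\otimes F}\otimes T_L^{-1}\otimes T_F^{-1}$ on $(J\times\bar J)\cup(\bar J\times J)$ extends to a maximal Cohen–Macaulay sheaf $\mathcal P$ on $\bar J\times\bar J$, flat over each factor. Its restrictions $\mathcal P_F$ to $\bar J\times\{F\}$ are maximal Cohen–Macaulay.
- We have $\mathcal P^\vee\cong(1\times\nu)^*\mathcal P$, and $\mathcal P_{L\otimes F}\cong\mathcal P_L\otimes\mathcal P_F$ as families over $(L,F)\in J\times\bar J$. We normalize these isomorphisms along the origin.
- The integral functor $\Phi$ with kernel $\mathcal P$ is an autoequivalence of $D^b(\bar J)$.

These facts also hold for families of curves. For smooth curves, the next two results are classical [M].

**Lemma 3.2.–** *For every $F\in\bar J$, the cohomology of $T\otimes\mathcal P_F$ is one-dimensional and concentrated in degree $0$.*

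*Proof*: We use the construction of $\mathcal P$ in [A2], §§4–5. Embed $C$ in a smooth surface $S$ and take $n$ large. The Abel map
$$\alpha:\operatorname{Hilb}^nC\to\bar J,\qquad D\mapsto I_D(np),$$
is a projective bundle [AK]. Let $X_n$ be the isospectral Hilbert scheme of $S$, with its projections $\psi:X_n\to\operatorname{Hilb}^nS$ and $\rho:X_n\to S^n$. For a torsion-free sheaf $G$ of rank one on $C$, viewed as a sheaf on $S$, put
$$\Lambda(G)=(\psi_*\rho^*G^{\boxtimes n})^{\rm sign}.$$
Arinkin's formula is $\alpha^*\mathcal P_F\cong\Lambda(F)\otimes\det(\mathcal O^{[n]})^{-1}$, where the exponent $[n]$ denotes a tautological bundle. With $M=\kappa(np)$ we have $\alpha^*T\cong\det M^{[n]}$, which is $\det\mathcal O^{[n]}$ twisted by the norm of $M$. Hence
$$\alpha^*(T\otimes\mathcal P_F)\cong\Lambda(G),\qquad G=F\otimes M .$$

By Haiman's theorems [H1, H2], $X_n$ is Cohen–Macaulay and $R\rho_*\mathcal O_{X_n}=\mathcal O_{S^n}$. The sheaf $G^{\boxtimes n}$ has a locally free resolution of length $n$, and $\rho^{-1}(C^n)$ has codimension $n$. So $\rho^*G^{\boxtimes n}$ is also the derived pull-back. It follows that
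$$R\Gamma(\bar J,T\otimes\mathcal P_F)\cong\bigl(R\Gamma(C,G)^{\otimes n}\bigr)^{\rm sign}.$$
Since $h^0(G)=n$ and $h^1(G)=0$, this is the line $\bigwedge^nH^0(C,G)$. ∎

(3.3) Choose a versal family $(C_b)_{b\in B}$ of integral curves with planar singularities, containing $C$, with $B$ smooth and irreducible. We may assume that it has a section through $p$ contained in the smooth locus. The curves of geometric genus $g-\delta$ have codimension $\ge\delta$ in $B$ (Severi's inequality, see [A1]).

Let $X\to B$ be the relative compactified Jacobian, and $X^k$ its fibre powers over $B$. They are Gorenstein. After shrinking $B$, the line bundles $\omega_{X/B}$ and $T_{\mathcal O}$ are trivial.

By Lemma 3.2, $\Phi(T)$ is a line bundle on $X$. The section $\vartheta(L\otimes F\otimes\kappa)$ identifies it with $T^{-1}$ over the locus of invertible sheaves. The complement of this locus has codimension $\ge2$ in $X$, so the identification extends to an isomorphism
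$$\Phi(T)\cong T^{-1}.$$

**Proposition 3.4.–** *For every $F\in\bar J$ we have $\Phi(T\otimes\mathcal P_F)\cong T^{-1}\otimes\mathcal P_F^\vee$, and*
$$H^i(\bar J,T^k\otimes\mathcal P_F)=0\qquad\text{for } i\ge1,\ k\ge1.$$

*Proof*: On $X\times_BX^k$, number the factors from $0$ to $k$. Let $\mathcal P_i$ be the pull-back of $\mathcal P$ from the factors $(0,i)$, and $T_i$ the pull-back of $T$ from the factor $i$. Let $\pi$ be the projection which forgets the factor $0$.

The $\mathcal P_i$ are flat over the factor $0$. So their derived tensor product is a maximal Cohen–Macaulay sheaf, whose dual is the tensor product of the $\mathcal P_i^\vee$. We write $\mathbf D=R\mathcal Hom(\,\cdot\,,\mathcal O)$.

*Step 1.* Consider the convolution kernel of [MSY],
$$\mathcal K=R\pi_*(\mathcal P_1\otimes\mathcal P_2\otimes\mathcal P_3)[g]\ \in D^b(X^3).$$
Let $\Sigma$ be its support and $\mu:X^3\to X^2$ the projection to the first two factors. Let $\partial\subset X^2$ be the locus where neither sheaf is invertible. We claim that
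$$\dim\Sigma\le\dim X^2,\qquad \dim\bigl(\Sigma\cap\mu^{-1}(\partial)\bigr)\le\dim X^2-2 .$$

If $(F_1,F_2,F_3)\in\Sigma$ lies over $b$, then $F_1\otimes F_2\otimes F_3$ is trivial on $C_b^\circ$. We recall the argument ([A2], §7; [MSY], §3). The restriction of $\bigotimes\mathcal P_{F_i}$ to $J_b$ defines a commutative extension of $J_b$ by $\mathbf G_m$. This group acts on the nonzero hypercohomology of the derived tensor product of the $\mathcal P_{F_i}$, with $\mathbf G_m$ acting by weight one. An eigenvector splits the extension. One then restricts to the Abel curve $C_b^\circ\to J_b$.

Suppose that $C_b$ has geometric genus $g-\delta$. The elements of $J_b$ which are trivial on $C_b^\circ$ form a countable union of subvarieties of dimension $\delta$. Let $Y\subset\bar J_b$ be a component of a fibre of $\mu_{|\Sigma}$. The fibres of the action map $J_b\times Y\to\bar J_b$ then have dimension $\le\delta$, so $\dim Y\le\delta$. The claim follows from Severi's inequality, since the fibres of $\partial\to B$ have dimension $\le 2g-2$.

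Now $\mathcal K$ lies in degrees $\le0$, and by Grothendieck duality so does $(\mathbf D\mathcal K)[g]$. On a Gorenstein scheme, the dual of a complex in degrees $\le0$ with support of codimension $\ge g$ lies in degrees $\ge g$. Hence both complexes are sheaves. In other words, $\mathcal K$ is a Cohen–Macaulay sheaf of codimension $g$.

*Step 2.* On $X^2$ put
$$\mathcal K^+=R\pi_*(\mathcal P_1\otimes\mathcal P_2\otimes T_0),\qquad \mathcal K^-=R\pi_*(\mathcal P_1\otimes\mathcal P_2\otimes T_0^{-1})[g].$$
Duality gives $\mathbf D\mathcal K^-\cong(\nu\times\nu)^*\mathcal K^+$. The complex $\mathcal K^-$ lies in degrees $\le0$. On the other hand, substituting $T^{-1}\cong\Phi(T)$ and using the projection formula gives
$$\mathcal K^-\cong R\mu_*(\mathcal K\otimes T_3),$$
which lies in degrees $\ge0$. Thus $\mathcal K^-$ is the sheaf $\mu_*(\mathcal K\otimes T_3)$. By Step 1, $\mathcal K$ has depth $\ge2$ along $\mu^{-1}(\partial)$. So $\mathcal K^-$ is the direct image of its restriction to $X^2\smallsetminus\partial$.

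Outside $\partial$ the tensor product is a morphism $m$ to $X$, and there $\mathcal K^+\cong m^*\Phi(T)\cong m^*T^{-1}$. This is the restriction of the maximal Cohen–Macaulay sheaf
$$\mathcal G=\mathcal P^\vee\otimes(T^{-1}\boxtimes T^{-1}).$$
Therefore $\mathcal K^-\cong(\nu\times\nu)^*\mathcal G^\vee$ outside $\partial$, hence everywhere. Dualizing gives $\mathcal K^+\cong\mathcal G$. Restricting to $\{F\}\times\bar J$ proves the first assertion.

*Step 3.* We prove the vanishing by induction on $k$, the case $k=1$ being Lemma 3.2. By the induction hypothesis and Serre duality, $\Phi(T^{1-k})\cong\mathcal W[-g]$ for a vector bundle $\mathcal W$ on $\bar J$. Since $\Phi$ is fully faithful,
$$H^i(T^k\otimes\mathcal P_F)=\operatorname{Hom}(T^{1-k},T\otimes\mathcal P_F[i])\cong H^{g+i}(\mathcal W^\vee\otimes T^{-1}\otimes\mathcal P_F^\vee).$$
The last space is zero for $i\ge1$. ∎

It follows that for $k\ge1$ the spaces
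$$V_k(F)=H^0(\bar J,T^k\otimes\mathcal P_F)$$
form a vector bundle on $\bar J$. Its rank is $k^g$, as on a smooth fibre of $X\to B$. For $L\in J$ we have multiplication maps $V_j(L)\otimes V_k(F)\to V_{j+k}(L\otimes F)$. We study them by the method used for abelian varieties by Kempf [K] and Pareschi–Popa [PP].

**Lemma 3.5.–** *Let $k\ge2$.*

(i) *For $M\in J$, multiplication identifies $V_k(M)^*$ with the space of sections over $\bar J$ of the vector bundle $N\mapsto\bigl(V_1(N)\otimes V_{k-1}(N^\vee\otimes M)\bigr)^*$.*

(ii) *For $F\in\bar J$, the space $V_k(F)$ is spanned by the products*
$$V_1(F\otimes L_2^{-1}\otimes\dots\otimes L_k^{-1})\cdot V_1(L_2)\cdots V_1(L_k),\qquad L_i\in J.$$

*Proof*: Put $\mathcal A=T^{k-1}\otimes\mathcal P_M$ and $\mathcal B=T\otimes\mathcal P_F$. Serre duality and full faithfulness give
$$H^0(\mathcal A\otimes\mathcal B)^*=\operatorname{Hom}(\mathcal B,\mathcal A^{-1}[g])\cong\operatorname{Hom}\bigl(\Phi(\mathcal B),\Phi(\mathcal A^{-1})[g]\bigr).$$
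By Proposition 3.4, $\Phi(\mathcal B)$ is a sheaf, and $\Phi(\mathcal A^{-1})[g]$ is the vector bundle $N\mapsto V_{k-1}(N^\vee\otimes M)^*$. At $N\in J$, the homomorphism attached to a linear form $\lambda$ is the Yoneda product
$$H^0(\mathcal B\otimes\mathcal P_N)\to H^g(\mathcal A^{-1}\otimes\mathcal P_N)=H^0(\mathcal A\otimes\mathcal P_N^{-1})^*.$$
That is, it is the bilinear form $(s,s')\mapsto\lambda(ss')$.

Taking $F=\mathcal O_C$ gives (i). Now take $M=\mathcal O_C$. A homomorphism to a vector bundle on $\bar J$ which vanishes at every point of $J$ is zero. So $V_k(F)$ is spanned by the products $V_1(F\otimes N)\cdot V_{k-1}(N^{-1})$ for $N\in J$, and (ii) follows by induction. ∎

(3.6) For $M\in J$ let
$$Z_k(M)=\{(L_1,\dots,L_k)\in J^k\ |\ L_1\otimes\dots\otimes L_k\cong M\}.$$
Let $s$ be a section of $T^{\boxtimes k}$ on $Z_k(M)$. Fixing all the $L_i$ but two leaves a pair $(N,N^\vee\otimes M')$, with $M'$ fixed and $N\in J$. We say that $s$ is *admissible* if each section of $T_N\otimes T_{N^\vee\otimes M'}$ obtained in this way extends to $\bar J$.

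By (3.3) we have $V_1(N)^*=T_N$ over $\bar J$. So a form $\lambda\in V_k(M)^*$, composed with multiplication, gives a section $s_\lambda$ of $T^{\boxtimes k}$ on $Z_k(M)$.

**Proposition 3.7.–** *The map $\lambda\mapsto s_\lambda$ is injective, and its image contains every admissible section.*

*Proof*: Injectivity is Lemma 3.5 (ii). We prove the second assertion by induction on $k$, the case $k=1$ being trivial.

Let $s$ be admissible. For $N\in J$, the section $s(N,\cdot\,)$ on $Z_{k-1}(N^{-1}\otimes M)$ is admissible. By induction it comes from a unique linear form $\beta(N)$ on
$$\mathcal V_N=V_1(N)\otimes V_{k-1}(N^\vee\otimes M).$$

Let $N_0\in\bar J$. For each choice of $L_3,\dots,L_k\in J$, put $M'=M\otimes L_3^{-1}\otimes\dots\otimes L_k^{-1}$. Multiplication gives a homomorphism of vector bundles on $\bar J$
$$V_1(N)\otimes V_1(N^\vee\otimes M')\otimes V_1(L_3)\otimes\dots\otimes V_1(L_k)\longrightarrow\mathcal V_N .$$
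By Lemma 3.5 (ii), finitely many of these provide a basis of $\mathcal V$ near $N_0$. By admissibility, the values of $\beta$ on this basis extend to regular functions near $N_0$.

Hence $\beta$ extends to a section of $\mathcal V^\vee$ over $\bar J$. By Lemma 3.5 (i) it comes from some $\lambda\in V_k(M)^*$, and then $s=s_\lambda$. ∎

## 4. End of the proof

We now prove Proposition 1.7.

(4.1) *The case of an integral curve.* Identify $\mathcal L$ with $\mathcal D(E\otimes\kappa)$ as in (1.2). Direct sum gives a morphism $Z_r(\mathcal O_C)\to\mathcal M_{SL_r}$, under which $\mathcal L$ pulls back to $T^{\boxtimes r}$. With the see-saw isomorphism of (1.4) normalized along the origin of $\bar J$, the section $\theta^*\lambda$ pulls back to $s_\lambda$. Thus injectivity follows from Proposition 3.7 and Lemma 2.1.

Let $\sigma\in H^0(\overline{\mathcal M}_{SO_r},\mathcal L)$, and let $\hat\sigma$ be its extension (Corollary 2.3). The pull-back of $\hat\sigma$ to $Z_r(\mathcal O_C)$ is admissible by Lemma 2.4, so it equals $s_\lambda$ for some $\lambda$. We must show that $\epsilon=\hat\sigma-\theta^*\lambda$ is zero.

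Let $H\subset SL_r$ be the diagonal torus, with Lie algebra $\mathfrak h$. The section $\epsilon$ vanishes at $L_1\oplus\dots\oplus L_r$ when all the $L_i$ have degree $0$. It also vanishes when some degree is nonzero, because $H$ then acts on the fibre of $\mathcal L$ by a nontrivial character. So $\epsilon$ pulls back to zero on the smooth stack $\mathcal M_H$. It therefore vanishes on the affine Grassmannian of $H$, with its non-reduced structure.

Take $P=\{p\}$, and view $\epsilon$ as a linear form on $\mathcal H$. We have shown that it kills all the vectors obtained by applying the enveloping algebra of $\mathfrak h\otimes t^{-1}\mathbf C[t^{-1}]$ to the translates of the vacuum by the coroot lattice. These vectors span $\mathcal H$, by the theorem of Frenkel and Kac [FK]. Hence $\epsilon=0$. ∎

(4.2) *The case of a nodal curve.* Choose $P$ so that $(C,P)$ is stable. By Proposition 2.2, $H^0(\overline{\mathcal M}_{SO_r},\mathcal L)$ embeds into the space of $\mathfrak{sl}_r(A)$-invariant linear forms on $\mathcal H^{\otimes P}$. This space of conformal blocks has the same dimension as for a smooth curve [TUY], namely $r^g$. By (1.4) and Lemma 2.1, it now suffices to show that the span $I$ of the $\vartheta_L$ in $H^0(\mathcal M_{SL_r},\mathcal L)$ has dimension $\ge r^g$.

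Let $\tilde C=\coprod C_v$ be the normalization, and $g_v$ the genus of $C_v$. Let $x_e,y_e$ be the points above a node $e$. We have $g=b+\sum g_v$, where $b$ is the first Betti number of the dual graph.

After choosing bases in the fibres at the $x_e$ and $y_e$, a line bundle $L$ is given by $\tilde L$ on $\tilde C$ and scalars $z_e\in\mathbf C^*$. Similarly an $SL_r$-bundle $E$ is given by $\tilde E$ and matrices $\gamma_e\in SL_r$. The sheaf $E\otimes L$ is cut out in the direct image of $\tilde E\otimes\tilde L$ by the equations $s(x_e)=z_e\gamma_e\,s(y_e)$. Expanding the determinant gives
$$\vartheta_L=\sum_{k}z^k\,\vartheta_{\tilde L,k},\qquad 0\le k_e\le r .$$
Each coefficient $\vartheta_{\tilde L,k}$ lies in $I$. For fixed $\tilde E$ it is, as a function of $(\gamma_e)$, a matrix coefficient of $\bigotimes_e\bigwedge^{k_e}\mathbf C^r$.

Let $I_k$ be the span of the $\vartheta_{\tilde L,k}$ as $\tilde L$ varies. For $0\le k_e<r$ these representations are irreducible and pairwise distinct, so the sum of the corresponding $I_k$ is direct. Put
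$$D=\sum_e\bigl((r-k_e)\,x_e+k_e\,y_e\bigr).$$
The degree of $D$ on every $C_v$ is divisible by $r$ exactly when $k$ is a cycle modulo $r$ in the dual graph. There are $r^b$ such $k$. It remains to show that $\dim I_k\ge r^{\sum g_v}$ for each of them.

For a vector $o$ with entries $o_e\in\{0,1\}$, put $D_o=\sum_e((1-o_e)x_e+o_ey_e)$. In rank one the expansion reads
$$\vartheta(L)=\sum_o\pm z^o\,\vartheta(\tilde L(-D_o)).$$
Write $k=o_1+\dots+o_r$ as a sum of such vectors, so that $D=\sum D_{o_i}$. Take $\tilde L$ with $r\,\chi(\tilde L_{|C_v})=\deg D_{|C_v}$ for all $v$. Take $\tilde E=\bigoplus\tilde L_i$, where $\bigotimes\tilde L_i$ is trivial and each $\tilde L_i\otimes\tilde L(-D_{o_i})$ has degree $g_v-1$ on $C_v$. These conditions are compatible by the choice of $\tilde L$.

Restrict $\vartheta_{\tilde L,k}$ to diagonal matrices $\gamma_e$. The weights of an exterior power are distinct, so the coefficient of the character $\prod_{e,i}(\gamma_e)_{ii}^{\,o_{i,e}}$ is
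$$\pm\prod_{i=1}^r\vartheta\bigl(\tilde L_i\otimes\tilde L(-D_{o_i})\bigr).$$
As the $\tilde L_i$ vary, these theta functions of $\tilde L$ span a space of dimension $r^{\sum g_v}$, by Lemma 3.5 (ii) applied to each $C_v$ of positive genus. Exchanging the roles of the variables gives $\dim I_k\ge r^{\sum g_v}$.

This completes the proof of Proposition 1.7, and of the Theorem. ∎

(4.3) *Remarks.–* 1) The non-locally free sheaves cannot be omitted. Let $C$ be a nodal cubic and $r\ge5$. The bundles which are trivial on the normalization are given by a matrix $\gamma\in SO_r$, up to conjugation, and on them $\vartheta_L=\det(1-z\gamma)$. By the Theorem, the class functions which extend to sections of $\mathcal L$ on $\overline{\mathcal M}{}^{\,+}_{SO_r}$ are the linear combinations of the $\operatorname{Tr}\bigwedge^k\gamma$. By the factorization rule of [TUY], the character of the traceless symmetric square, which has level $2$, also extends to $\mathcal M^+_{SO_r}$.

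2) The proof of Proposition 2.2 works for every connected reduced Gorenstein curve. The stronger hypotheses of the Theorem are needed only on the side of the Jacobian. We have not been able to treat reducible curves with singularities worse than nodes, nor non-planar singularities.
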